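\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{problem}{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Hil}[1]{\mathrm{K3}^{[#1]}}
\newcommand{\Kum}{\mathrm{Kum}_n}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dv}{div}

\title[Algebraically trivial automorphisms of composite order]{Deformation families of algebraically trivial automorphisms of composite order}
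\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the classification, up to deformation and birational conjugacy, of algebraically trivial actions of composite order on the known irreducible holomorphic symplectic manifolds. Muller classified the actions that are nontrivial on the discriminant group. For all the others, we count the classes in every dimension. We then determine exactly which classes, of either kind, consist of a single deformation family. These are the classes of type OG6, those of Picard rank one, and four further classes, in dimensions $4$, $6$ and $10$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective \emph{irreducible holomorphic symplectic} (IHS) manifold, with N\'eron--Severi lattice $\NS(X)$ and transcendental lattice $\operatorname{T}(X)$. We assume throughout that its deformation type $\T$ is one of $\Hil n$, $\Kum$ (with $n\geq2$), OG6 and OG10. Consider the representations
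\[
\rho_X\colon\Aut(X)\longrightarrow O(H^2(X,\Z))\quad\text{and}\quad\rho_X^{\NS}\colon\Aut(X)\longrightarrow O(\NS(X)).
\]
The elements of $\ker\rho_X^{\NS}$ are called \emph{algebraically trivial}. By a \emph{pair} $(X,G)$ we mean such a manifold together with a group $\ker\rho_X\leq G\leq\ker\rho_X^{\NS}$. The group $\rho_X(G)$ is finite cyclic, and we call its order $m$ the \emph{index} of the pair. The pair is \emph{stable} if $G$ acts trivially on the discriminant group of $H^2(X,\Z)$.

Two pairs lie in the same \emph{family} if they are joined by a chain of deformations of manifolds with group action; the action on intermediate fibers need not be algebraically trivial. They lie in the same \emph{class} if the chain may also use conjugation by birational maps.

\begin{problem}
List the classes of pairs of given type and index, and decide which of them consist of one family.
\end{problem}

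For odd prime index, the classes were found by Brandhorst and Cattaneo \cite{BC}; see the introduction of \cite{Mul} for the literature on index $2$ and on K3 surfaces. Composite indices were studied by Muller \cite{Mul}, who determined the values of $m$ that occur for each $\T$ and listed the nonstable classes. By \cite[Theorem 1.4]{Mul}, a nonstable class is determined by $\T$, $m$, $\NS(X)$ and $\operatorname{T}(X)$, unless $(\T,m)=(\Hil{24},46)$.

Nonstable pairs of composite index exist for finitely many types only, whereas stable ones exist for every type. For the latter, \cite{Mul} classifies the induced isometries of an auxiliary unimodular lattice and reduces the count of classes to an orbit problem, which is not solved there. Our first result settles this case.

\begin{theo}[see Section \ref{sec:stable}]\label{thm:A}
Let $m$ be composite. The number of classes of stable pairs of type $\T$ and index $m$ is given by Table \ref{tab:count}. The class of a stable pair $(X,G)$ is determined, among stable classes, by $\T$, $m$, the Picard rank and the determinants of $\NS(X)$ and $\operatorname{T}(X)$, with the following exceptions.
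\begin{enumerate}
\item If $\T=\Hil n$, $m=25$, $5\mid n-1$ and $|\det\NS(X)|=10(n-1)$, then exactly two classes share these data.
\item If $\T=\Kum$ and $m=9$, then all classes share these data. Their number is the number $\nu(n+1)$ of roots of $x^2+x+1$ in $\Z/(n+1)\Z$.
\end{enumerate}
\end{theo}

\begin{table}[ht]
\caption{Numbers of stable classes. A triple lists the values when the $p$-adic valuation of $t$ is $0$, $1$ or at least $2$, where $m$ is a power of $p$. No other composite index occurs for stable pairs.}\label{tab:count}
\small\renewcommand\arraystretch{1.2}
\begin{tabular}{c|cccc}
$m$&$\Hil n$, $t=n-1$&$\Kum$, $t=n+1$&OG6&OG10\\\hline
$4$&$(13,23,21)$&$(2,3,3)$&$3$&$14$\\
$8$&$(3,6,4)$&$0$&$0$&$3$\\
$16$&$(1,2,1)$&$0$&$0$&$1$\\
$9$&$(5,8,7)$&$\nu(t)$&$1$&$8$\\
$27$&$2$ if $t\equiv6\ (9)$, else $1$&$0$&$0$&$1$\\
$25$&$1$ if $5\nmid t$, $3$ if $t\equiv\pm5\ (25)$, else $2$&$0$&$0$&$1$\\
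$6,12$&$3$&$1$&$1$&$3$\\
$\substack{14,18,21,22,28,\\33,36,42,44,66}$&$1$&$0$&$0$&$1$\\\hline
\end{tabular}
\end{table}

One would like these uniqueness statements to hold up to deformation alone. For involutions, Joumaah \cite{Jou} showed that this depends on orbits of chambers in the positive cone, and examples with several orbits are computed in \cite{CCC}. Our second result decides the question for every class of composite index, including those of \cite[Theorem 1.4]{Mul}.

\begin{theo}[see Section \ref{sec:families}]\label{thm:B}
Let $(X,G)$ be a pair of composite index, stable or not. Its class consists of a single family if and only if one of the following holds:
\begin{enumerate}
\item $X$ is of type $\mathrm{OG6}$;
\item $X$ has Picard rank $1$;
\item $X$ is of type $\Hil n$, has Picard rank $3$, and
\[
(n,|\det\operatorname{T}(X)|)\in\{(2,4),\ (3,16),\ (5,16)\}.
\]
\end{enumerate}
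Case $(3)$ comprises four classes: a stable one of index $4$ for each of $n=2,3,5$, and a nonstable one of index $8$ for $n=3$.
\end{theo}

Kond\=o \cite{Kon} proved that there is a unique K3 surface with an algebraically trivial automorphism of order $66$. In higher dimensions, only the birational form of this statement survives.

\begin{coro}\label{cor:C}
Let $\T$ be $\Hil n$ or $\mathrm{OG10}$, and let $m\in\{21,28,33,36,42,44,66\}$. The projective manifolds of type $\T$ with an algebraically trivial automorphism of order $m$ are all birational to one another, but they are not all isomorphic.
\end{coro}

\begin{rem}
When a class contains several families, we do not compute their number. No computer calculation is used in our arguments.
\end{rem}

\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects the known results that we use and translates the problem into lattice theory. Section \ref{sec:stable} proves Theorem \ref{thm:A}. Section \ref{sec:chambers} gives three ways to exhibit inequivalent chambers. Section \ref{sec:families} applies them to prove Theorem \ref{thm:B} and Corollary \ref{cor:C}.

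\section{Preliminaries}\label{sec:prelim}

\subsection{Integer lattices}
We write $q(x)=x^2/2$, and $|w|^2=-w^2$ in a negative definite space. The discriminant form of an even lattice $L$ is denoted by $D_L$, and $\dv(x)$ is the positive generator of $(x,L)$. A \emph{root} is a vector of square $-2$, and $U$ is the hyperbolic plane. We realize $D_j$ as the even sublattice of $\bigoplus_{i\leq j}\Z\epsilon_i$ with $\epsilon_i^2=-1$, so that $D_1=\langle-4\rangle$, $D_2=A_1^2$ and $D_3=A_3$. The lattice $\mathsf N_8$ is obtained from $A_1^8$ by adjoining half the sum of the basis vectors. The lattice $H_5$ has a basis of roots $r_1,r_2$ with $(r_1,r_2)=3$.

We use the following facts from \cite{Nik}. An even indefinite lattice $N$ is unique in its genus, and $O(N)\to O(D_N)$ is onto, if $N$ is $2$-elementary or if $D_N$ can be generated by $\rank N-2$ elements. Even indefinite $p$-elementary lattices of rank at least $3$ are also unique in their genus \cite[Chapter 15]{CS}.

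Let $W$ be negative definite and spanned over $\Q$ by its roots. If $w\in W_\R$ satisfies $|(w,\alpha)|\leq s$ for all roots $\alpha$, then
\begin{equation}\label{eq:cov}
|w|^2\leq s^2\cov(W)\leq s^2\rank(W)/2,
\end{equation}
where $\cov(W)$ is the squared covering radius of the root sublattice. The first inequality holds because the roots define the Voronoi cell. The second follows from the identity $\sum_\alpha(w,\alpha)^2=2\,\#\{\alpha\}\,|w|^2/\rank W$ on each irreducible component. The function $\cov$ is additive, and by \cite[Chapter 4]{CS} it takes the values
\[
\tfrac12,\ \tfrac23,\ 1,\ 2,\ \tfrac43,\ \tfrac32,\ 1\quad\text{on}\quad A_1,\ A_2,\ D_4,\ D_8,\ E_6,\ E_7,\ E_8.
\]

\subsection{Irreducible holomorphic symplectic manifolds}
Fix a type $\T$, its lattice $\Lambda\simeq H^2(X,\Z)$, and a component of the moduli space of marked manifolds. Let $\Mon^2\leq O(\Lambda)$ be the monodromy group; see \cite[Section 3.1]{Mul} for the descriptions below and their sources.

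A \emph{wall vector} is a nonzero rational multiple of a wall divisor (an MBM class) in $\Lambda$. The marked manifolds with a given period correspond bijectively, through their K\"ahler cones, to the regions into which the wall vectors of type $(1,1)$ cut the positive cone \cite{Mar,AV,Mon}. The wall vectors are known explicitly, and the primitive ones have bounded square.

For $\Hil n$, put $M=U^4\oplus E_8^2$, $t=n-1$, $\varepsilon=1$ and $S(\cdot)=O(\cdot)$. For $\Kum$, put $M=U^4$, $t=n+1$, $\varepsilon=0$ and $S(\cdot)=\SO(\cdot)$. In both cases $\Lambda=v^\perp$ for a primitive $v\in M$ with $v^2=2t$, and $\pm\Mon^2=\pm S(M)_v$, where the subscript denotes the stabilizer. Up to scaling, the wall vectors are those orthogonal projections to $\Lambda_\Q$ of vectors $a\in M$ with
\begin{equation}\label{eq:walls}
a^2\geq-2\varepsilon,\qquad0\leq(a,v)\leq t
\end{equation}
that have negative square \cite{BHT,Mon,Yos,KLM}.

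For OG6 and OG10, we have $\Lambda=U^3\oplus A_1^2$ and $\Lambda=U^3\oplus E_8^2\oplus A_2$ respectively, and $\pm\Mon^2=O(\Lambda)$. For OG6, the primitive wall vectors are the roots and the vectors of square $-4$ and divisibility $2$ \cite{MR}. For OG10, they are the vectors of square $-2$ or $-4$, and the primitive vectors of divisibility $3$ and square $-6$ or $-24$ \cite{MO}.

\subsection{A moduli classification}
Let $m\geq3$ and $\zeta=e^{2\pi i/m}$. Call an isometry $h$ \emph{admissible} if its minimal polynomial is $\Phi_1\Phi_m$ and the real space $\ker(h+h^{-1}-\zeta-\zeta^{-1})$ has signature $(2,*)$. To a pair of index $m$ we attach the generator of $\rho_X(G)$ that acts by $\zeta$ on $H^{2,0}(X)$. By \cite[Theorem 2.30]{Mul}, this identifies classes of pairs with conjugacy classes of admissible elements of $\Mon^2$.

Given such an $h$, put $N=\Lambda^h$ and $T=N^\perp$. Let $\Gamma\leq O(N)$ be the image of the centralizer of $h$ in $\pm\Mon^2$. A \emph{chamber} is a connected component of the set of $x\in N_\R$ with $x^2>0$ that are orthogonal to no wall vector in $N_\Q$. The next statement is the analogue of Joumaah's criterion \cite{Jou}; its proof follows the period arguments of \cite{BCS,BC}.

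\begin{propo}\label{prop:families}
Taking ample cones gives a bijection between the families in the class of $h$ and the $\Gamma$-orbits of chambers.
\end{propo}

\begin{proof}
In a marked deformation of a pair, $N$ remains of type $(1,1)$. The invariant K\"ahler classes of a fiber form a nonempty convex set avoiding the walls, so they lie in one chamber. This chamber is locally constant, because being K\"ahler is an open condition. The map is therefore well defined.

Let $\mathbb B$ be the ball of positive lines in $\ker(h-\zeta)\subset\Lambda_{\mathbb C}$. The Galois conjugates of this eigenspace span $T_{\mathbb C}$, so a vector of $\Lambda$ orthogonal to all of $\mathbb B$ lies in $N$. Fix an integral vector $\lambda$ in a chamber. Let $\mathbb B_\lambda\subset\mathbb B$ be the complement of the hyperplanes $y^\perp$, where $y$ runs over the wall vectors orthogonal to $\lambda$. No such $y$ lies in $N_\Q$, and the hyperplanes are locally finite because primitive wall vectors have bounded square. Thus $\mathbb B_\lambda$ is nonempty and connected.

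Over each $\omega\in\mathbb B_\lambda$ there is a unique marked manifold $X_\omega$ on which one of $\pm\lambda$ is ample. By the Torelli theorem \cite[Theorem 1.3]{Mar}, $h$ is induced by an automorphism of $X_\omega$. Let $G_\omega$ be the preimage of $\langle h\rangle$. For very general $\omega$ we have $\NS(X_\omega)=N$, which proves surjectivity.

The action of $G_\omega$ extends over its fixed locus in the universal deformation space \cite[Section 3]{BC}, and this locus is a neighborhood of $\omega$ in $\mathbb B$. Ampleness is open, and the order of $\ker\rho_X$ is a deformation invariant \cite{HT}. Hence the nearby fibers are the $(X_{\omega'},G_{\omega'})$. By connectedness, all the $(X_\omega,G_\omega)$ are deformation equivalent, which proves injectivity.
\end{proof}

\subsection{Invariant and coinvariant lattices}
From now on, $m$ is composite. For $\Hil n$ and $\Kum$, let $L$ be the orthogonal complement of $T$ in $M$. Then $v\in L$ and $N=v^\perp\cap L$. We use the following results of \cite[Sections 3--6, Theorem B.1 and Appendix C]{Mul}, with genera replaced by representatives.

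\begin{theo}[Muller]\label{thm:muller}\leavevmode
\begin{enumerate}
\item Let $h$ be stable. Then $T$ is $p$-elementary if $m$ is a power of a prime $p$, and unimodular otherwise. If $p=2$, the form $D_T$ takes integer values. The isometry $h$ acts trivially on $D_T$, and $(T,h)$ is determined by $m$, $\rank T$ and $\det T$. The centralizer $O(T,h)$ lies in $\SO(T)$ and maps onto $O(D_T)$.
\item For $\Hil n$ and $\Kum$, the $O(M)$-conjugacy classes of admissible $g\in O(M)$ of order $m$ correspond bijectively to the lattices $L=M^g$ of Table \ref{tab:L}.
\item For $\mathrm{OG6}$, the candidates for a stable $(T,h)$ are those for $\Kum$. For $\mathrm{OG10}$, they are those for $\Hil n$, and two more with $m=4$ and $(\rank T,\det T)=(20,2^6)$, $(16,2^8)$.
\item Apart from five classes of type $\mathrm{OG6}$, every nonstable class has its lattice $N$ in Table \ref{tab:N}. For $\Hil n$, the lattice $N\oplus\Z v$ then has index $2$ in $L$. The gluing uses the unique nonzero element of $2D_N$ if $t=2$, and of $D_N$ if $t$ is odd.
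\end{enumerate}
\end{theo}

\begin{table}[ht]
\caption{The lattices $L$ in the stable case}\label{tab:L}
\small\renewcommand\arraystretch{1.2}
\begin{tabular}{ccl}
$\T$&$m$&$L$\\\hline
$\Hil n$&$4$&$U^2\oplus W$ for $W=0,\ D_4,\ E_8,\ D_8,\ D_4^2,\ \mathsf N_8$,\\
&&\qquad$D_4\oplus E_8,\ D_4\oplus D_8,\ E_8^2,\ D_8\oplus E_8$;\\
&&$U(k)\oplus U(2)\oplus W$ for $k=1,2$ and $W=0,\ D_4$\\
&$8$&$U^2\oplus D_4$,\ \ $U\oplus U(2)\oplus D_4$,\ \ $U^2\oplus D_4\oplus E_8$\\
&$16$&$U^2\oplus D_4$\\
&$9$&$U^2\oplus W$ for $W=A_2,\ E_8,\ A_2\oplus E_6,\ E_6\oplus E_8$;\\
&&$U\oplus U(3)\oplus A_2$\\
&$27$&$U^2\oplus A_2$\\
&$25$&$U\oplus H_5$\\
&$6,12$&$U^2\oplus E_8^j$ for $j=0,1,2$\\
&$14,18,21,28,36,42$&$U^2\oplus E_8$\\
&$22,33,44,66$&$U^2$\\\hline
$\Kum$&$4$&$U^2$,\ \ $U\oplus U(2)$\\
&$6,12$&$U^2$\\
&$9$&$A_2(-1)$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The lattices $N$ in the nonstable case}\label{tab:N}
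\small\renewcommand\arraystretch{1.2}
\begin{tabular}{cl}
$\T$&$N$ is one of\\\hline
$\Hil3$&$\langle4\rangle$;\ \ $U\oplus E_7(2)$;\ \ $U(2)\oplus D_1$ (one class, with $m=8$, $L=U(2)^2$);\\
&$U(2)\oplus K$ for $K=D_3,\ D_7,\ D_3\oplus D_4,\ D_3\oplus D_8$;\\
&$U\oplus D_j\oplus W'$ of rank at most $21$, with $j$ odd and $W'$ a root lattice\\\hline
$\Hil{t+1}$, $t\geq3$ odd&$\langle2\rangle$;\ \ $U\oplus A_1\oplus E_8^j$ with $j\leq2$;\ \ $U\oplus E_7\oplus E_8^j$ with $j\leq1$\\\hline
OG10&$U\oplus E_8^j$ with $j\leq2$\\\hline
\end{tabular}
\end{table}

\section{Trivial discriminant action}\label{sec:stable}

\subsection{From monodromies to vectors}
The following is a form of \cite[Theorem 5.13]{Mul}, which extends \cite[Theorem 4.7]{BC}.

\begin{lem}\label{lem:vectors}
Let $\T$ be $\Hil n$ or $\Kum$. The stable classes belonging to an entry $(m,L)$ of Table \ref{tab:L} correspond to the $S(L)$-orbits of primitive vectors $v\in L$ of square $2t$. Every element of $S(L)_v$ restricts to an element of $\Gamma$.
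\end{lem}

\begin{proof}
A stable $h$ extends to an isometry $g$ of $M$ fixing $v$. The group $S(M)$ is transitive on primitive vectors of square $2t$, so classes correspond to $S(M)$-orbits of couples $(g,v)$. By Theorem \ref{thm:muller}(1), every isometry of $L$ extends to an isometry of $M$ that has the same determinant and commutes with $g$. Each $L$ has an isometry of determinant $-1$. Hence the $O(M)$-class of $g$ is a single $S(M)$-class, and the centralizer of $g$ in $S(M)$ maps onto $S(L)$.
\end{proof}

\subsection{Orbits of primitive vectors}
Let $L$ be an indefinite lattice of Table \ref{tab:L}, and let $p$ be a prime for which it is $p$-elementary. Write $L\otimes\Z_p=L_0\oplus L_1(p)$ with $L_0$ and $L_1$ even unimodular. Then $\bar L_i=(L_i/pL_i,q)$ is a nondegenerate quadratic space over $\mathbb F_p$. For odd $p$, orbits of vectors were studied in \cite[Section 4]{BC}. We give a spinor norm argument that covers $p=2$ as well.

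\begin{propo}\label{prop:orbits}
Let $i\in\{0,1\}$. Primitive vectors of $L$ of square $2t$ and divisibility $p^i$ exist if and only if $p^i\mid t$ and some nonzero vector of $\bar L_i$ has $q\equiv t/p^i$. They then form one orbit under $\SO(L)$, unless $L=U\oplus H_5$, $i=0$ and $5\mid t$. In that case they form two orbits, under both $\SO(L)$ and $O(L)$.
\end{propo}

\begin{proof}
Passing from $(L,v)$ to $(L^\vee(p),v/p)$ exchanges $L_0$ and $L_1$, and turns divisibility $p$ into divisibility $1$. So we may assume $i=0$, provided we also allow the lattices $L^\vee(p)$.

The condition is necessary, because $v$ has nonzero image in $L/pL^\vee=\bar L_0$. If it holds, Hensel's lemma gives a suitable vector over $\Z_p$. At the other primes, $L$ contains a hyperbolic plane. Thus some lattice in the genus of $L$ contains a suitable vector, and $L$ is unique in its genus.

\emph{Local orbits.} Let $\ell$ be any prime. A vector of divisibility $1$ lies in a unimodular Jordan component of $L\otimes\Z_\ell$. The two components are determined up to isometry by their reductions. By Witt's theorem for even unimodular $\Z_\ell$-lattices \cite[Section 4]{Kne}, our vectors are therefore equivalent under $O(L\otimes\Z_\ell)$.

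Such a vector $v$ lies in a unimodular summand of rank $1$ if $\ell\nmid2t$, and of rank $2$ otherwise. The stabilizer of $v$ contains the reflections of the complement, so the vectors are equivalent under $\SO(L\otimes\Z_\ell)$. If the complement has a Jordan component of rank at least $2$, products of two of its reflections give every unit as a spinor norm. For $\ell=2$ all components have even rank. So such a component can fail to exist only if $\ell$ is odd, $\ell\mid t$, and the Jordan components of $L$ have ranks $3$ and $1$. This is the exceptional case of the statement, with $\ell=5$.

\emph{Global orbits.} Let $v,v'$ be two of our vectors. Choose $g\in\SO(L_\Q)$ and $g_\ell\in\SO(L\otimes\Z_\ell)$ sending $v$ to $v'$. The space $V=v^\perp\subset L_\Q$ is indefinite of dimension at least $3$, so the spinor norm $\theta$ maps $\SO(V)$ onto $\Q^\times/\Q^{\times2}$ \cite[101:8]{OM}. We may therefore choose $g$ so that every $\theta(g^{-1}g_\ell)$ is a unit. Outside the exceptional case, we may then adjust the $g_\ell$ so that these units are squares. Strong approximation \cite[104:4]{OM} gives $s\in\SO(V)$ such that $s^{-1}g^{-1}g_\ell$ preserves $L\otimes\Z_\ell$ for all $\ell$. Then $gs\in\SO(L)$ sends $v$ to $v'$.

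\emph{The exceptional case.} Here $q=xy+z^2$ on $\bar L_0$, where $x,y$ are the coordinates of $U$. A nonzero isotropic vector has the form $\lambda(\alpha^2,-\beta^2,\alpha\beta)$, and we define its \emph{sign} to be $\left(\frac\lambda5\right)$. The product of two such vectors is $-\lambda\lambda'(\alpha\beta'-\alpha'\beta)^2$. Hence an isometry $\gamma$ of $L\otimes\Z_5$ multiplies all signs by one constant.

We claim that this constant is the Hilbert symbol $(\theta(\gamma),5)_5$, where the reflection $\sigma_w$ has spinor norm $q(w)$. It suffices to check reflections \cite[92:4]{OM}. If $q(w)$ is a unit, the claim follows from $(b,\sigma_wb)=-(b,w)^2/q(w)$ for isotropic $b\in\bar L_0$. Otherwise $w\in5L^\vee\otimes\Z_5$ and $q(w)/5\equiv\pm1\pmod 5$. Then $\sigma_w$ acts trivially on $\bar L_0$, and the symbol is $1$.

An element of $O(L)$ has unit spinor norm at every $\ell\neq5$. Its spinor norm thus lies in $\{\pm1,\pm5\}$, and it preserves signs. Conversely, suppose $v$ and $v'$ have the same sign. In the global argument above, $\theta(g)\in\{\pm1,\pm5\}$ and $(\theta(g_5),5)_5=1$. So the unit $\theta(g^{-1}g_5)$ is a square, and the argument goes through.

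It remains to realize both signs. Let $u,u'$ be the standard basis of $U$. The vector $u'+tu$ has sign $1$. Let $c\equiv\pm2\pmod5$ be a prime with $c^2\nmid t$. Choose $\omega\in H_5$ with $q(\omega)\equiv t\pmod c$, taking $\omega=0$ if $c\mid t$. Then
\begin{equation}\label{eq:second}
v=cu'+\frac{t-q(\omega)}{c}\,u+\omega
\end{equation}
is primitive of square $2t$, divisibility $1$ and sign $-1$.
\end{proof}

The two exceptional orbits reflect Franke's theorem that the Hirzebruch--Zagier curves $F_{25j}$ for $\Q(\sqrt5)$ have two components; see \cite[Chapter V]{vdG}.

\subsection{Proof of Theorem \ref{thm:A}}\label{sub:A}

\subsubsection*{The types $\Hil n$ and $\Kum$}
A hyperbolic plane over $\mathbb F_p$, and any nondegenerate space of dimension at least $3$, takes every value on a nonzero vector. The other spaces arising from the indefinite lattices of Table \ref{tab:L} are as follows.
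\begin{center}\small
\begin{tabular}{ccc}
space&$L$&values on nonzero vectors\\\hline
$\bar L_0$&$U(2)^2$&none\\
$\bar L_0$&$U(2)^2\oplus D_4$&$1\bmod2$\\
$\bar L_1$&unimodular&none\\
$\bar L_1$&$U^2\oplus D_4$,\ \ $U^2\oplus D_4\oplus E_8$&$1\bmod2$\\
$\bar L_1$&$U^2\oplus A_2$&$2\bmod3$\\
$\bar L_1$&$U^2\oplus E_6\oplus E_8$&$1\bmod3$\\
$\bar L_1$&$U\oplus H_5$&$\pm1\bmod5$
\end{tabular}
\end{center}
Lemma \ref{lem:vectors} and Proposition \ref{prop:orbits} now give the counts. For example, $\Hil n$ with $m=4$ has $14$ lattices. Divisibility $1$ occurs in $13$ of them if $t$ is odd, and in $12$ if $t$ is even. Divisibility $2$ occurs in $11$ of them if $t\equiv2\pmod4$, and in $9$ if $4\mid t$.

The definite lattice $A_2(-1)$ is the ring $\Z[\zeta_3]$, with $q$ the norm and $\SO(L)$ the unit group. Orbits of primitive vectors of norm $t$ are thus ideals with quotient $\Z/t\Z$, and there are $\nu(t)$ of these. The divisibility is $3$ if $3\mid t$, and $1$ otherwise.

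Finally, $|\det T|=|\det L|$ and $|\det N|=2t\,|\det L|/\dv(v)^2$. So the data in the theorem determine $L$ and $\dv(v)$, which gives the uniqueness statement.

\subsubsection*{The type $\mathrm{OG10}$}
For the O'Grady types, we must count primitive embeddings $T\hookrightarrow\Lambda$ modulo $O(\Lambda)$ and $O(T,h)$. By \cite[Proposition 1.15.1]{Nik}, an embedding gives an isometry from a subgroup $A\leq D_T$ onto a subgroup of $D_\Lambda$. If $\Delta\leq D_T(-1)\oplus D_\Lambda$ is its graph, then $D_N\simeq\Delta^\perp/\Delta$. Since $O(T,h)$ maps onto $O(D_T)$, that proposition has two consequences.
\begin{itemize}
\item If $|D_T|$ and $|D_\Lambda|$ are coprime, classes correspond to isometry classes of $N$.
\item If each possible $N$ is unique in its genus with $O(N)\to O(D_N)$ onto, classes correspond to the graphs $\Delta$ for which $N$ exists, modulo $O(D_T)\times O(D_\Lambda)$.
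\end{itemize}
Every lattice below falls under one of these.

For OG10 we have $D_\Lambda=\langle-2/3\rangle$. First let $A=0$. If $T$ belongs to a lattice $L=U\oplus S$ of Table \ref{tab:L}, we get one class, with $N=S\oplus A_2$. The four other candidates have $m=4$ and
\[
(\rank N,|D_T|)=(4,2^4),\ (4,2^6),\ (8,2^6),\ (8,2^8).
\]
The second is impossible, since $D_N$ would need six generators. The third gives $N=U\oplus E_6(2)$. In the first and the fourth, $N=N'(2)$ with $N'$ even and hyperbolic of determinant $-3$, so $N'=U\oplus A_2$ and $N'=U\oplus E_6$ respectively. Scaling by $2$ changes the sign of the $3$-part of the discriminant form. Hence only $N=U(2)\oplus E_6(2)$ has the required $3$-part $\langle-2/3\rangle$. This gives $12+2$ classes for $m=4$.

Now let $A\simeq\Z/3\Z$. Then $D_T$ must represent $-2/3$, and the graph is unique by Witt's theorem. This excludes $L=U^2\oplus A_2$. Each of the other three non-unimodular candidates with $m=9$ gives one class, with
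\begin{equation}\label{eq:glued}
N=U\oplus A_2^2,\quad U\oplus A_2\oplus E_8,\quad U\oplus E_8^2.
\end{equation}

\subsubsection*{The type $\mathrm{OG6}$}
Here $D_\Lambda=\langle-1/2\rangle^2$. The lattice $T=U^2$ gives one class for each of $m=4,6,12$. For $T=U\oplus U(2)$ and $m=4$, either $A=0$, or the graph joins the unique elements of square $1$ in $D_T$ and $D_\Lambda$. These give one class each, with $N=U(2)\oplus A_1^2$ and $N=U\oplus A_1^2$. For $m=9$ we have $D_N=\langle2/3\rangle\oplus D_\Lambda$. Thus $N(1/2)$ is a binary form of determinant $-3$, which is $\langle1,-3\rangle$ or $\langle-1,3\rangle$. Only $N=\langle-2,6\rangle$ has the required discriminant form.

For both O'Grady types, the determinants distinguish the choices of $A$. This completes the proof.\qed

\section{Constructing inequivalent chambers}\label{sec:chambers}

We say that the class of $h$ \emph{splits} if it contains at least two families. Every vector of nonnegative square lies in the closure of the positive cone, and every rational one lies in the closure of a chamber. By Proposition \ref{prop:families}, the class therefore splits if the closure of some chamber misses a whole $\Gamma$-orbit of such rational vectors.

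\subsection{Chambers at a cusp}
Suppose $N=U(k)\oplus K$, and let $e,f$ be the standard basis of $U(k)$. For $x=e+sf+w$ and $y=e+jf+o$ with $w,o\in K_\R$, expanding $(x-y)^2$ gives
\begin{equation}\label{eq:height}
x^2=-y^2+2(x,y)-|w-o|^2.
\end{equation}
A wall vector $\kappa+jf$ with $\kappa\in K_\Q$ defines the affine hyperplane $(w,\kappa)+jk=0$ of $K_\R$. A \emph{cell} is a nonempty open polyhedron $P\subset K_\R$ bounded by such hyperplanes.

Take a very general $w\in P$. By \eqref{eq:height} and the bound on the squares of primitive wall vectors, the points $e+sf+w$ with $s\gg0$ lie in one chamber $C$. We call it a \emph{chamber over $P$}. It has the following properties:
\begin{itemize}
\item $f\in\bar C$, so every wall vector $y$ with $(y,f)>0$ is nonnegative on $\bar C$;
\item every element of $\bar C\setminus\R f$ is a positive multiple of some $e+sf+w$ with $w\in\bar P$.
\end{itemize}
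Our first criterion adapts the use of covering radii in the theory of hyperbolic reflection groups \cite[Chapters 27 and 28]{CS}.

\begin{lem}\label{lem:cusp}
Let $o\in K^\vee$ be such that $\Omega=\pm o+N$ is $\Gamma$-stable. Let $0<d<B$ satisfy $d\equiv-B\equiv o^2\pmod{2k}$, and assume that all vectors of square $-B$ in $\Omega$ are wall vectors. If there is a cell $P$ with
\[
|w-o|^2<B-d/4\qquad\text{for all }w\in\bar P,
\]
then the class splits.
\end{lem}

\begin{proof}
The set $e+\Z f+o\subset\Omega$ contains a vector of square $d$ and a vector $y$ of square $-B$. Let $C$ be a chamber over $P$. It suffices to show that no $x\in\Omega\cap\bar C$ has square $d$.

The coefficient of $e$ in such an $x$ is a positive integer $\lambda$. Applying \eqref{eq:height} to $x/\lambda$ and $y$ gives $d/\lambda^2>d/4$, so $\lambda=1$. Then $y'=x-\frac{B+d}{2k}f$ lies in $\Omega$ and has square $-B$, and $(y',f)>0$. But $(x,y')=(d-B)/2<0$, a contradiction.
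\end{proof}

\begin{lem}\label{lem:rank3}
Let $\T$ be $\Hil n$ or $\Kum$. Let $L=U(c)\oplus U(k)$ with $c,k\in\{1,2\}$, and $v=u'+(t/c)u$, where $u,u'$ is the standard basis of $U(c)$. Assume that $\varepsilon=0$ or $k=2$. The class splits if $t>2k$. It also splits if $(c,k)=(1,2)$ and $t+\varepsilon\geq3$.
\end{lem}

\begin{proof}
We have $N=U(k)\oplus\Z\delta$, where $\delta=u'-(t/c)u$ is a wall vector. Let $a=\lambda u'+\mu u+D$, with $D\in U(k)$, satisfy \eqref{eq:walls}. Then $0\leq\lambda t+\mu c\leq t$, which forces $\lambda\mu\leq0$. So $D^2\geq a^2\geq-2\varepsilon$, and our assumption gives $D^2\geq0$. Hence no other wall meets $\delta^\perp$ inside the positive cone. It follows that some chamber has both isotropic vectors $e,f\in\delta^\perp$ in its closure.

Write points as $x=e+sf-\eta\delta$. The vector $e-\delta/2$ is a wall vector, being the projection of $e+(t/c)u$. By \eqref{eq:height}, we have $x^2\geq2t\eta(1-\eta)$ on the closure of any chamber over a cell. The vectors $(t/c)u+jf$ give walls at $\eta=jk/t$. If $t>2k$, a chamber over the cell $k/t<\eta<2k/t$ therefore has only one isotropic ray in its closure, and the class splits.

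Now let $(c,k)=(1,2)$ and $t+\varepsilon\geq3$. The vector $2u+f$ gives a wall at $\eta=1$. There is also a wall at $\eta=2/3$, given by $3u+f$ if $t\geq3$ and by $v-3u-f$ if $t=2$. The isotropic vectors in the closure of a chamber over $2/3<\eta<1$ are multiples of $f$ or have $\eta=1$. So they lie in $(\delta-tf)^\perp$. This plane is not a $\Gamma$-translate of $\delta^\perp$, because $\delta$ and $\delta-tf$ have divisibilities $2t$ and $t$ in $\Lambda$.
\end{proof}

\subsection{Chambers along an isotropic wall}
Let $\T=\Hil n$, and let $u\in L$ be primitive isotropic with $0<c=(u,v)\leq t$. Then $\delta=v-(2t/c)u$ is a wall vector of square $-2t$. Put $S=(u^\perp\cap L)/\Z u$ and identify $S_\R$ with $\delta^\perp\subset N_\R$. We write elements of $N_\R$ as $x=y-\xi\delta$ with $y\in S_\R$.

Assume that $S$ has a basis of roots $r_i$ whose inverse Gram matrix has nonnegative entries, and let $\mu$ be the sum of these entries. Define $y_0\in S_\Q$ by $(y_0,r_i)=1$ for all $i$. Choose lifts $a_i\in u^\perp\cap L$ of the $r_i$ with $t-c<(a_i,v)\leq t$, and put $t'=\min_i(a_i,v)$. Then $t'\geq t-c+1$, and $t'=t$ if $c=\dv(v)$ divides $t$.

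\begin{lem}\label{lem:hilb}
There is a chamber whose closure contains $y_0$ and satisfies
\begin{equation}\label{eq:hilb}
(y,r_i)\geq t'\xi\geq0,\qquad y^2\geq\mu\min_i(y,r_i)^2.
\end{equation}
Moreover, let $a\in L$ and $b=(a,v)$, and let $\xi_0$ be the distance from $b/2t$ to $\frac1c(u,L)$. The class splits if
\begin{equation}\label{eq:crit}
0<a^2-\frac{b^2}{2t}<(\mu t'^2-2t)\,\xi_0^2.
\end{equation}
\end{lem}

\begin{proof}
We have $y_0^2=\mu>0$. Take a chamber on the side $\xi>0$ with $y_0$ in its closure. The $a_i$ define walls, and $(a_i,x)=(y,r_i)-(a_i,v)\xi$ is positive at $y_0$. This gives the first part of \eqref{eq:hilb}. The second follows from the assumption on the inverse Gram matrix.

Let $x$ lie in the $\Gamma$-orbit of the projection of $a$. Then $x=a'\mp\frac b{2t}v$ with $a'\in L$, and $x^2=a^2-b^2/2t$. Pairing with $u$ gives $\xi=\pm\frac b{2t}-\frac1c(a',u)$, so $|\xi|\geq\xi_0$. On the closure of our chamber, $x^2\geq(\mu t'^2-2t)\xi^2$. By \eqref{eq:crit}, this closure misses the orbit.
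\end{proof}

For $c=1$, this chamber is the familiar ample cone of a Hilbert scheme of points. We need three lattices $S$, for which the assumption is checked by inverting the Gram matrix.
\begin{center}\small
\begin{tabular}{clc}
$S$&basis of roots&$\mu$\\\hline
$H_5$&two roots with product $3$&$2$\\
$U(3)\oplus A_2$&four roots with pairwise products $1$&$4$\\
$U(2)\oplus D_4$&five orthogonal roots, and a sixth having product $1$ with each&$22$
\end{tabular}
\end{center}

\section{Classification up to deformation}\label{sec:families}

This section proves Theorem \ref{thm:B}.

\subsection{Classes consisting of one family}
If $N$ has rank $1$, the two chambers are exchanged by $-1\in\Gamma$. In the other cases of Theorem \ref{thm:B}, we show that the reflection in every wall lies in $\Gamma$. Adjacent chambers are then equivalent, so $\Gamma$ is transitive. Note that a reflection of $\Lambda$ in a vector of $N$ commutes with $h$.

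For OG6, the reflection in any wall vector preserves $\Lambda$, and $\pm\Mon^2=O(\Lambda)$.

In case (3), Tables \ref{tab:L} and \ref{tab:N} and Proposition \ref{prop:orbits} give the four classes of the statement. They have $L=U\oplus U(2)$ for $t=1$, and $L=U(2)^2$ for $t=2,4$. For $t\leq2$ we again have $\pm\Mon^2=O(\Lambda)$. Let $a\in L$ define a wall as in \eqref{eq:walls}.
\begin{itemize}
\item Let $t=1$ and $v=(1,1)\in U$. If $(a,v)=1$, then $4\mid a^2$. So $(a^2,(a,v))$ is $(-2,0)$ or $(0,1)$, and the wall is defined by the root $a$ or $2a-v$.
\item Let $t=2$. Then $(a^2,(a,v))=(0,2)$. The vector $2a-v$ has square $-4$ and even divisibility in $\Lambda$, so its reflection preserves $\Lambda$.
\item Let $t=4$. Then $a^2=0$ and $(a,v)\in\{2,4\}$. In the unimodular lattice $L(1/2)$, the vectors $a$ and $v$ span $U$ or $U(2)$. Hence the involution equal to $1$ on their span and to $-1$ on its complement preserves $L$. By Lemma \ref{lem:vectors}, its restriction to $N$ lies in $\Gamma$. Its negative is the required reflection.
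\end{itemize}
It remains to show that all other classes split.

\subsection{The types $\Hil n$ and $\Kum$}
For $\Hil n$, put
\[
\Omega=\{x\in N_\Q:x+v/2\in L\},\qquad B=2+t/2.
\]
The set $\Omega$ is $\Gamma$-stable. By \eqref{eq:walls}, the roots of $N$ and the vectors of $\Omega$ with $-B\leq x^2<0$ are wall vectors. If $N=U(k)\oplus K$ and such a vector $\kappa$ lies in $K_\Q$, then so is every $\kappa+jf$. Thus all hyperplanes $(w,\kappa)\in k\Z$ may be used to bound cells.

In Steps 1--3, the type is $\Hil n$. We apply Lemma \ref{lem:cusp}, with $d$ the least positive number congruent to $-B$ modulo $2k$. In each case $d<B$, and
\begin{equation}\label{eq:bound}
B-d/4=\tfrac{17}8\ \ (t=1),\qquad B-d/4=\tfrac{11}4\ \ (t=2),\qquad B-d/4\geq3\ \ (t\geq3).
\end{equation}

\subsubsection*{Step 1: the main series}
Suppose that $N=U\oplus K$ and $K_\Q=W_\Q\oplus\Q\delta$, where $W\subset K$ is spanned over $\Q$ by roots, $\delta^2=-2t$ and $\delta/2\in\Omega$. Suppose also that $\rank W\leq16$, or that $t=2$ and $\rank W\leq18$.

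Take $o=\delta/2$ and $i=\lfloor t/2\rfloor$, and write $w=w_0+\eta\delta$. The wall vectors $\delta/2$ and $\delta/2+\alpha$, for $\alpha$ a root of $W$, bound the cell
\[
i<t\eta<i+1,\qquad|(w_0,\alpha)|<\min(t\eta-i,\ i+1-t\eta).
\]
Its closure is the convex hull of two apices and of the slice $t\eta=i+\frac12$. On this slice, $|w_0|^2\leq\rank(W)/8$ by \eqref{eq:cov}. Hence the convex function $|w-o|^2=|w_0|^2+\frac2t(t\eta-\frac t2)^2$ is at most
\[
\max\Big(\frac{\rank W}8,\ \frac1{2t}\Big)\ \text{ for $t$ odd},\qquad
\max\Big(\frac{\rank W}8+\frac1{2t},\ \frac2t\Big)\ \text{ for $t$ even}.
\]
By \eqref{eq:bound}, the class splits. This applies in the following cases.
\begin{itemize}
\item \emph{Stable classes with $L=U^2\oplus W$.} By Proposition \ref{prop:orbits}, we may take $v=c(u'+ju+\gamma)$. Here $c=\dv(v)$, $\gamma\in W^\vee$, and $u,u'$ is the basis of the second copy of $U$. Put $\delta=v-(2t/c)u$, and embed $W$ in $K$ by $w\mapsto w-(w,\gamma)u$. Since $c\mid t$, we have $\delta/2\in\Omega$.
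\item \emph{Stable classes with $L=U\oplus U(p)\oplus W$ and $\dv(v)=p$.} Take $v=u'+(t/p)u$ and $\delta=u'-(t/p)u$ in $U(p)$.
\item \emph{Nonstable classes with $t=2$ and $N=U\oplus D_j\oplus W'$.} Take $\delta=2\epsilon_1$ and $W=D_{j-1}\oplus W'$. Theorem \ref{thm:muller}(4) gives $\epsilon_1\in\Omega$.
\end{itemize}

\subsubsection*{Step 2: the other nonstable classes}
In each case, $\Omega$ is given by Theorem \ref{thm:muller}(4).

If $t\geq3$, then $N=U\oplus K$ with $K$ a root lattice and $\cov(K)\leq5/2$. Take $o\in K^\vee\setminus K$. On the closure of the cell defined by $|(w-o,\alpha)|<1$ for all roots $\alpha$, we have $|w-o|^2\leq5/2<3$.

Let $t=2$ and $N=U\oplus E_7(2)$. The $56$ minimal vectors $\kappa$ of $E_7^\vee(2)$ lie in $\Omega$, have square $-3$, and have integral products. Let $o$ be one of them, and take the cell $|(w-o,\kappa)|<1$. Since $\sum_\kappa(z,\kappa)^2=24|z|^2$, we get $|w-o|^2\leq7/3<11/4$.

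Let $t=2$ and $N=U(2)\oplus K$, where $K$ contains $D_3\oplus W$ with finite index and $W\in\{0,D_4,D_8\}$. Take $o=\epsilon_1+\epsilon_2+\epsilon_3$. The wall vectors $\kappa=\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$ and $\kappa=\pm\epsilon_i+\alpha$, with $i\leq3$ and $\alpha$ a root of $W$, have odd product with $o$. So the inequalities $|(w-o,\kappa)|<1$ define a cell. On its closure, write $w-o=\sum z_i\epsilon_i+w_0$ and $\sigma=\max|z_i|$. Then $\sum|z_i|\leq1$ and $|(w_0,\alpha)|\leq1-\sigma$. Therefore $|w-o|^2\leq\sigma+2(1-\sigma)^2\leq2$.

\subsubsection*{Step 3: $L=U(2)^2\oplus D_4$ and $\dv(v)=1$}
Here $t$ is odd. Let $u,u'$ be the basis of the second copy of $U(2)$, and take $v=u'+\frac{t+1}2u+\epsilon_1+\epsilon_2$. Then $N=U(2)\oplus K$. Put $\delta=v-tu$, and let $\beta_1,\dots,\beta_4$ be the vectors $\epsilon_1\pm\epsilon_3+u/2$ and $\epsilon_2\pm\epsilon_4+u/2$. Together with $\delta$, they form an orthogonal basis of $K_\Q$. The eight vectors $\kappa=\delta/2\pm\beta_i$ lie in $\Omega$ and have square $-B$. Let $o$ be one of them.

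Suppose $t\geq3$. All products $(o,\kappa)$ lie in $-t/2+2\Z$. So for one of the intervals $I=\pm(-\frac12,\frac32)$, the conditions $(w-o,\kappa)\in I$ define a cell. With $\tau=(w-o,\delta/2)$, we have
\[
|w-o|^2=\frac2t\tau^2+\frac12\sum_i(w-o,\beta_i)^2.
\]
The cell is a bipyramid. At its apices, $|\tau|\leq\frac32$ and the sum vanishes. On its middle slice, $|\tau|=\frac12$ and $|(w-o,\beta_i)|\leq1$. Thus $|w-o|^2\leq\max(\frac9{2t},2+\frac1{2t})<3$.

Suppose $t=1$. Then $K$ contains the five orthogonal roots $\delta$, $\epsilon_1+\epsilon_2+u$, $\epsilon_1-\epsilon_2$ and $\epsilon_3\pm\epsilon_4$. Call them $\alpha_i$, and take $o=\frac12\sum\alpha_i=\delta/2+\epsilon_1+\epsilon_3+u/2$. Consider the cell around $o$ cut out by the wall vectors $\alpha_i$ and $\frac12\sum\pm\alpha_i$. On its closure, $w-o=\sum z_i\alpha_i$ satisfies $|z_i|\leq\frac12$ and $\sum|z_i|\leq\frac32$. Hence $|w-o|^2\leq\frac32<\frac{17}8$.

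\subsubsection*{Step 4: the other lattices $U(c)\oplus U(k)$}
Lemma \ref{lem:rank3} covers all classes of type $\Kum$ with $\rank N>1$, since $t\geq3$ there. For $\Hil n$, it covers $L=U\oplus U(2)$ with $\dv(v)=1$ and $t\geq2$. It also covers $L=U(2)^2$ with $t\geq6$; for this lattice $t$ is even.

\subsubsection*{Step 5: $S=U(2)\oplus D_4$ and $S=U(3)\oplus A_2$}
From now on the type is $\Hil n$. Let $L=U(c)\oplus S$ and $v=u'+(t/c)u\in U(c)$. In Lemma \ref{lem:hilb} we have $t'=t$ and $\Omega=S+(\Z+\frac12)\delta$. By \eqref{eq:crit} with $b=t$, it suffices to find $x\in\Omega$ with $0<x^2<(\mu t^2-2t)/4$.

The lattice $S=U(2)\oplus D_4$, for which $c\in\{1,2\}$, represents all even integers. So some $x\in\Omega$ has $0<x^2\leq2$, while the bound is at least $5$.

The lattice $S=U(3)\oplus A_2$, for which $c=1$, represents all integers congruent to $0$ or $4$ modulo $6$. If $t\geq3$, some $x\in\Omega$ has $0<x^2\leq4$, and the bound is at least $15/2$. If $t=2$, taking $\xi=\frac32$ gives $x^2=10-9=1<3$. If $t=1$, taking $\xi=\frac32$ gives $x^2=6-\frac92=\frac32$. In this last case we use that the $(y,r_i)$ are integers. Every element of $\Omega$ satisfying \eqref{eq:hilb} then has square at least $4(\xi+\frac12)^2-2\xi^2\geq\frac72$, so the class splits.

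\subsubsection*{Step 6: $L=U\oplus H_5$}
We apply Lemma \ref{lem:hilb} with $u$ in the basis $u,u'$ of $U$, so that $\mu=2$ and $y_0=r_1+r_2$. Let $a\in y_0+\Z u$. Then $a^2=2$, and $b=(a,v)$ can be chosen freely in one residue class modulo $c$. Condition \eqref{eq:crit} holds, with $\xi_0=b/2t$, whenever
\begin{equation}\label{eq:H5}
bc\leq t,\qquad b^2<4t,\qquad bt'>2t.
\end{equation}
We go through the orbits of Proposition \ref{prop:orbits}.

\emph{The orbit of $v=u'+tu$.} If $t\geq3$, take $b=3$. If $t=2$, the vector $2r_1+3r_2-\delta\in N$ has square $6$. A vector of $N$ of square $6$ satisfying \eqref{eq:hilb} has $\xi\in\{0,1\}$. The case $\xi=0$ is impossible, as $H_5$ does not represent $6$. If $\xi=1$, then $y^2=10$ and $y=2y_0+y'$ with $(y',r_i)\geq0$. But this gives $y^2=8$ or $y^2\geq12$. So the class splits.

If $t=1$, the only isotropic ray satisfying \eqref{eq:hilb} is that of $y_0-\delta$. The wall vector $y_0-\frac32\delta$ separates it from $y_0$. Thus our chamber has no isotropic ray in its closure, although $N$ is isotropic.

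\emph{Divisibility $5$.} Take $v=5(u'+ju+\gamma)$ with $\gamma\in H_5^\vee$, so that $c=5$ and $t'=t$, and take $b=5$. Recall that $t\equiv\pm5\pmod{25}$. If $t\geq30$, then \eqref{eq:H5} holds. If $t=20$, then $\xi_0=3/40$ and \eqref{eq:crit} reads $\frac{11}8<\frac{171}{40}$. If $t=5$, we may instead take $v\in H_5$. Then $N=U\oplus A_1$ and $\Omega=N^\vee\setminus N$, so the first case of Step 2 applies.

\emph{The orbit of sign $-1$.} Use \eqref{eq:second} with the least possible prime $c$. Let $P$ be the product of the primes below $c$ that are congruent to $\pm2$ modulo $5$. Then $5P^2\mid t$. One of $P\pm1$ is congruent to $\pm2$ modulo $5$, so it has a prime factor congruent to $\pm2$, which cannot divide $P$. Hence $c\leq P+1$ and $t\geq5(c-1)^2$. If $t\geq10$, it follows from $t'\geq t-c+1$ that every $b$ with $3\leq b\leq c+2$ satisfies \eqref{eq:H5}.

If $t=5$, take $v=2u'+2u+y_0$, so that $c=2$ and $t'=5$. The vector $a=2r_1+r_2$ has $a^2=2$, $b=3$ and $\xi_0=1/5$. Then \eqref{eq:crit} reads $\frac{11}{10}<\frac85$.

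\medskip
These steps cover all remaining classes of the two types. Table \ref{tab:N} is handled by Steps 1 and 2, and $\Kum$ by Step 4. For $\Hil n$, the lattices $U^2\oplus W$ of Table \ref{tab:L} are handled by Step 1, and the other six by the following steps.
\begin{center}\footnotesize
\begin{tabular}{c|cccccc}
$\dv(v)$&$U\oplus U(2)$&$U(2)^2$&$U\oplus U(2)\oplus D_4$&$U(2)^2\oplus D_4$&$U\oplus U(3)\oplus A_2$&$U\oplus H_5$\\\hline
$1$&4&no vectors&5&3&5&6\\
$p$&1&4&1&5&1&6
\end{tabular}
\end{center}

\subsection{The type OG10}
The lattices $N$ are listed in Section \ref{sub:A} and Table \ref{tab:N}. We apply Lemma \ref{lem:cusp} with two choices of $\Omega$.

\subsubsection*{First choice}
Take $\Omega=N$, $B=4$ and $d=2$, so that $B-d/4=7/2$.

For the nonstable classes and for those in \eqref{eq:glued}, we have $N=U\oplus K$ with $K$ a root lattice and $\cov(K)\leq2$. Take $o=0$ and the Voronoi cell of $K$.

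Let $\alpha_1,\alpha_2,\alpha_3$ be roots of $A_2$ with sum zero. In $N=H_5\oplus A_2$, the vector $f=r_1+r_2+\alpha_3$ is isotropic of divisibility $1$. So $N=U\oplus K$ with $K\simeq f^\perp/\Z f$. This lattice has the basis $\kappa_i=r_1-\alpha_i$ for $i=1,2$, with $\kappa_i^2=-4$ and $(\kappa_1,\kappa_2)=-1$. Take $o=0$ and the cell $|(w,\kappa_i)|<1$, on whose closure $|w|^2\leq2/3$.

For $N=U(3)\oplus A_2^2$, let $\alpha_i'$ be the corresponding roots of the second copy of $A_2$, and take $o=\alpha_3+\alpha_3'$. Put $s_i=(w-o,\alpha_i)+1$, so that $\sum s_i=3$ and $s_i\equiv(w,\alpha_i)\pmod3$. Define $s_j'$ likewise. The wall vectors $\alpha_i$, $\alpha_j'$ and $\alpha_i+\alpha_j'$ bound the cell $s_i>0$, $s_j'>0$, $s_i+s_j'<3$. On its closure,
\[
|w-o|^2=\tfrac13\Big(\sum s_i^2+\sum s_j'^2\Big)-2\leq\max s_i+\max s_j'-2\leq1.
\]

\subsubsection*{Second choice}
Take $\Omega=(\Lambda^\vee\setminus\Lambda)\cap N_\Q$, $B=8/3$ and $d=4/3$, so that $B-d/4=7/3$. The elements of $\Omega$ of square $-8/3$ are wall vectors. By uniqueness in the genus, each remaining lattice can be written, with $k\in\{1,2\}$, as $U(k)\oplus E_6(2)$ or as $U(k)\oplus W\oplus A_2$. In the second form, the last summand is that of $\Lambda$, and
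\[
W\in\{0,\ A_2,\ D_4,\ E_8,\ D_4^2,\ A_2\oplus E_6,\ D_4\oplus E_8,\ E_6\oplus E_8,\ E_8^2\}.
\]
In particular $\cov(W)\leq7/3$.

For $N=U(k)\oplus W\oplus A_2$, let $\omega_1,\omega_2,\omega_3\in A_2^\vee$ have square $-2/3$ and sum zero. Take $o=2\omega_1$ and $s_i=(w-o,\omega_i)+\frac23$. Then $\sum s_i=2$ and $s_i\equiv(w,\omega_i)\pmod2$. The wall vectors $2\omega_i$ and $\omega_i+\alpha$, for $\alpha$ a root of $W$, bound the cell $0<s_i<1$, $|(w,\alpha)|<s_i$. Since $\min s_i\leq\frac23$, on its closure we have
\[
|w-o|^2\leq\Big(\sum s_i^2-\tfrac43\Big)+\tfrac49\cov(W)\leq\tfrac23+\tfrac{28}{27}<\tfrac73.
\]

For $N=U(k)\oplus E_6(2)$, let $\kappa_1,\dots,\kappa_{27}$ be the minimal vectors of one nonzero coset of $E_6(2)$ in $E_6^\vee(2)$. They lie in $\Omega$ and have square $-8/3$, and their products lie in $\frac43+2\Z$. Take $o=\kappa_1$ and $s_i=(w-o,\kappa_i)$. The inequalities $-\frac43<s_i<\frac23$ define a cell, and on its closure $s_i^2\leq\frac89-\frac23s_i$. Since $\sum s_i=0$ and $\sum s_i^2=12|w-o|^2$, we get $|w-o|^2\leq2<\frac73$.

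Every class of type OG10 therefore splits, and Theorem \ref{thm:B} is proved.\qed

\begin{proof}[Proof of Corollary \ref{cor:C}]
For these types $\ker\rho_X$ is trivial, and for these values of $m$ all pairs are stable \cite[Theorem 1.3]{Mul}. By Theorem \ref{thm:A}, they form one class. Since $\rank T=\varphi(m)$, the ball $\mathbb B$ is a point. All the manifolds thus have the same period in one component of the marked moduli space, so they are birational by the Torelli theorem. By Theorem \ref{thm:B}, two of the pairs are not isomorphic. As $\ker\rho_X^{\NS}$ is cyclic, $G$ is determined by $X$ and $m$. Hence the two manifolds are not isomorphic either.
\end{proof}

\begin{thebibliography}{KLM19}

\bibitem[AV15]{AV} E.~Amerik and M.~Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015), arXiv:1401.0479.

\bibitem[BHT15]{BHT} A.~Bayer, B.~Hassett and Y.~Tschinkel, \emph{Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 941--950.

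\bibitem[BCS19]{BCS} S.~Boissi\`ere, C.~Camere and A.~Sarti, \emph{Complex ball quotients from manifolds of $K3^{[n]}$-type}, J. Pure Appl. Algebra \textbf{223} (2019).

\bibitem[BC23]{BC} S.~Brandhorst and A.~Cattaneo, \emph{Prime order isometries of unimodular lattices and automorphisms of IHS manifolds}, Int. Math. Res. Not. (2023), arXiv:1912.07119.

\bibitem[CCC21]{CCC} C.~Camere, Al.~Cattaneo and An.~Cattaneo, \emph{Non-symplectic involutions on manifolds of $K3^{[n]}$-type}, Nagoya Math. J. \textbf{243} (2021), arXiv:1902.05397.

\bibitem[CS99]{CS} J.\,H.~Conway and N.\,J.\,A.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[vdG88]{vdG} G.~van der Geer, \emph{Hilbert modular surfaces}, Springer, 1988.

\bibitem[HT13]{HT} B.~Hassett and Y.~Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. \textbf{13} (2013).

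\bibitem[Jou16]{Jou} M.~Joumaah, \emph{Non-symplectic involutions of irreducible symplectic manifolds of $K3^{[n]}$-type}, Math. Z. \textbf{283} (2016), arXiv:1403.0554.

\bibitem[Kne02]{Kne} M.~Kneser, \emph{Quadratische Formen}, Springer, 2002.

\bibitem[KLM19]{KLM} A.\,L.~Knutsen, M.~Lelli-Chiesa and G.~Mongardi, \emph{Wall divisors and algebraically coisotropic subvarieties of irreducible holomorphic symplectic manifolds}, Trans. Amer. Math. Soc. \textbf{371} (2019), arXiv:1507.06891.

\bibitem[Kon92]{Kon} S.~Kond\=o, \emph{Automorphisms of algebraic K3 surfaces which act trivially on Picard groups}, J. Math. Soc. Japan \textbf{44} (1992), 75--98.

\bibitem[Mar11]{Mar} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer, 2011, 257--322.

\bibitem[Mon15]{Mon} G.~Mongardi, \emph{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. \textbf{19} (2015).

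\bibitem[MO22]{MO} G.~Mongardi and C.~Onorati, \emph{Birational geometry of irreducible holomorphic symplectic tenfolds of O'Grady type}, Math. Z. \textbf{300} (2022).

\bibitem[MR21]{MR} G.~Mongardi and A.~Rapagnetta, \emph{Monodromy and birational geometry of O'Grady's sixfolds}, J. Math. Pures Appl. \textbf{146} (2021), arXiv:1909.07173.

\bibitem[Mul26]{Mul} S.~Muller, \emph{Algeb
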